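\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hypothesis {\bf H.}\hspace*{-0.6ex}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\ti}{\tilde}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title[Inverse Scattering with Half of the Data]{Inverse Scattering for Jacobi Operators with Half of the Scattering Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a short range potential of a discrete Schr\"odinger operator on the line is
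determined by the part of its scattering data lying above $-\delta$, for any $\delta>0$, but not by
the part lying above $+\delta$. Unless the potential decays exponentially, eigenvalues and norming
constants are not needed. More generally, knowledge of the coefficients of a Jacobi operator on a
set of density $d$ can replace any fraction less than $d$ of its reflection coefficient. For
diagonal perturbations of an arbitrary quasi-periodic finite-gap operator we give explicit sets,
carrying slightly more than half of the states, outside of which the reflection coefficient is
redundant.
\end{abstract}

\maketitle

\section{Introduction}

Inverse scattering theory recovers a Jacobi operator
\be
Hu(n)=a(n)u(n+1)+a(n-1)u(n-1)+b(n)u(n),
\ee
which is close to a known background $H_q$, from its reflection coefficient $R$, its eigenvalues,
and their norming constants. For the free background $H_0$, given by $a=1$, $b=0$, the theory goes
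back to Case and Kac \cite{ck} and to Guseinov \cite{gu}; see also \cite{tjac}. Egorova, Michor, and
Teschl \cite{emt} extended it to quasi-periodic finite-gap backgrounds under the condition
\be\label{moment}
\sum_{n\in\Z}|n|\big(|a(n)-a_q(n)|+|b(n)-b_q(n)|\big)<\infty,
\ee
and identified minimal scattering data for the case where both $a$ and $b$ are unknown.

Often only the potential $b$ is perturbed, the basic example being the discrete Schr\"odinger
operator, $a=1$. To first order in $b$, its reflection coefficient at the energy $\lam=w+w^{-1}$ is a
fixed factor times $\sum_n b(n)w^{-2n}$. This suggests that half of the band $[-2,2]$ is superfluous.
However, the symmetry $w\mapsto-w$ is lost at second order, and the condition $a=1$ turns into an
infinite system of nonlinear constraints on the data. Some consequences of these constraints are
known. Killip and Simon \cite{ks} showed that such an operator is free if it has no eigenvalues, and
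Rutkevich \cite{rut} found an explicit constraint for finitely supported potentials on the half
line. If $b$ has finite support, then $R$ is rational and can be continued from any interval (see
\cite{ap} for uniqueness results in this class). Under (\ref{moment}) no such continuation is
available, and we know of no earlier uniqueness theorem in this class which uses only part of the band and no
information on $b$.

We prove that the prediction of first order perturbation theory is correct for potentials of any
size. \emph{For every $\delta>0$, the reflection coefficient on $(-\delta,2)$, together with the
eigenvalues above $2$ and their norming constants, determines $b$} (Theorem~\ref{thmschr}). If $b$
does not decay exponentially at $+\infty$, then $R$ on $(-\delta,2)$ alone suffices. With $(\delta,2)$
in place of $(-\delta,2)$ uniqueness fails (Theorem~\ref{thmsharp}). The same phenomenon occurs in the
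full generality of \cite{emt}. \emph{For every finite-gap background and every $\eps>0$, there is a
finite union of intervals, with density of states less than $\frac12+\eps$, on which the reflection
coefficient of a diagonal perturbation determines the whole reflection coefficient}
(Theorem~\ref{thmqp}).

The Schr\"odinger case is an instance of a result with mixed data (Theorem~\ref{thmmix}): if two
perturbations of $H_0$ share their coefficients on a set of lower uniform density $d$, and their
reflection coefficients on an arc of relative length greater than $1-d$, then their reflection
coefficients are equal. Exchanges of this type between coefficients and spectral data start with
Hochstadt and Lieberman \cite{hl}, and were developed by Gesztesy and Simon \cite{gs2}, Horv\'ath
\cite{hor}, and Makarov and Poltoratski \cite{mp}. For scattering data see Gr\'ebert and Weder
\cite{gw}, Aktosun and Weder \cite{aw}, and in particular Gesztesy and Simon \cite{gs1}, who showed
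that a continuous Schr\"odinger operator is determined by its potential on a half line and by $R$ on a set of
positive measure. In these works the potential is known on intervals or on a half line. Here the known and
unknown coefficients are interlaced, so the Weyl function of the unknown part is not accessible.

The paper is organized as follows.

Section~\ref{secSD} recalls the scattering theory of \cite{emt} and derives an exact identity for the
difference of two Gel'fand-Levitan-Marchenko kernels. Section~\ref{secFA} contains the facts from
Fourier analysis which we need. The main one says that the Fourier coefficients of a function
vanishing on an arc decay very slowly near a sequence of points tending to $+\infty$.
Section~\ref{secCB} treats the constant background and shows that the threshold is sharp.
Section~\ref{secSB} proves a sampling inequality for the squares of the Baker-Akhiezer function, which
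takes the place of Beurling's sampling theorem. Section~\ref{secQP} applies it to quasi-periodic
backgrounds.

No smallness is required because the argument takes place near $n=+\infty$, where the inverse problem
is almost linear. At the points of slow decay, a linear sampling inequality can be localized and then
beats the nonlinear terms. The choice of these points is modeled on the P\'olya peaks of function
theory, and the use of the behavior at infinity to obstruct continuation is in the spirit of Breuer
and Simon \cite{bs}. Products of solutions have been used in uniqueness proofs since Borg \cite{borg}.

\section{Scattering data and the Gel'fand-Levitan-Marchenko equation}
\label{secSD}

Let $H_q$ be a quasi-periodic finite-gap Jacobi operator with $g$ gaps, where $g=0$ means $H_q=H_0$.
The facts recalled in this section can be found in \cite[Sections 3, 5--7]{emt} and, for $g=0$, in
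\cite[Chapter 10]{tjac}.

The quasi-momentum $w=\E^{\I k}$ maps the two rims of $\sigma(H_q)$ onto the unit circle $\T$. We change the
sign of $w$ with respect to \cite{emt}, so that $\lam=w+w^{-1}$ for $H_0$. Integrals over $\T$ are taken with
respect to $dk/2\pi$, which corresponds to the density of states. Let $\T_0$ be the circle with
the $2g+2$ images of the band edges removed. Note that $\pm1\notin\T_0$.

\begin{itemize}
\item[(B1)] The energy $\lam(w)=\lam(\ol w)$ is strictly monotone for $0<k<\pi$. On $\T_0$ it is real analytic
and $\dot\lam=d\lam/dk\ne0$.
\item[(B2)] The Baker-Akhiezer function $\psi_q(w,n)=\theta(w,n)w^n$ solves $H_q\psi_q=\lam\psi_q$ and
satisfies $\psi_q(\ol w,n)=\ol{\psi_q(w,n)}$. The Wronskian
\[
W_q(w)=a_q(n)\big(\psi_q(w,n)\ol{\psi_q(w,n+1)}-\psi_q(w,n+1)\ol{\psi_q(w,n)}\big)
\]
is independent of $n$, purely imaginary, and nonzero on $\T_0$.
\item[(B3)] Every compact subset of $\T_0$ has a complex neighborhood on which the $\theta(.,n)$ are bounded and
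holomorphic, and $n\mapsto(a_q(n),\theta(.,n))$ is almost periodic with respect to the supremum norm on this neighborhood.
\end{itemize}
Property (B3) is read off from the theta function formula for $\psi_q$, in which $n$ enters through a
real linear shift of the argument.

\begin{hypo}\label{hyp}
The operators $H$ and $\ti H$ have real coefficients, with $a,\ti a>0$, and both satisfy (\ref{moment}).
\end{hypo}

Objects belonging to $\ti H$ carry a tilde. Let $\psi_\pm$ be the Jost solutions of $H$. The reflection
coefficient is defined by $T\psi_-=\ol{\psi_+}+R\psi_+$. It satisfies $|R|\le1$, $R(\ol w)=\ol{R(w)}$, and is
continuous on $\T_0$. There are finitely many eigenvalues $\rho_j$, with norming constants $\gamma_j>0$, and
we call the pairs $(\rho_j,\gamma_j)$ the \emph{discrete data}. The function $R$ and the discrete data
determine $H$ \cite[Theorem~7.5]{emt}.

We have $\psi_+(w,n)=\sum_{m\ge n}K(n,m)\psi_q(w,m)$, where $K(n,m)=0$ for $m<n$ and
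\be\label{Kdiag}
K(n,n)=A(n)=\prod_{j\ge n}\frac{a_q(j)}{a(j)},\qquad
a_q(n)\frac{K(n,n+1)}{A(n)}=\sum_{j>n}\big(b_q(j)-b(j)\big),
\ee
\be\label{Ksmall}
\lim_{n\to+\infty}\sum_{m>n}|K(n,m)|=0.
\ee
The Gel'fand-Levitan-Marchenko equation reads
\be\label{glm}
K(n,m)+\sum_{l\ge n}K(n,l)F(l,m)=\frac{\delta(n,m)}{A(n)},\qquad m\ge n,
\ee
with
\be\label{F}
F(n,m)=\int_\T\varrho(w)R(w)\psi_q(w,n)\psi_q(w,m)+\sum_j\gamma_j\hat\psi_q(\rho_j,n)\hat\psi_q(\rho_j,m).
\ee
Here $\varrho$ is bounded and positive on $\T_0$, and $\hat\psi_q(\rho_j,n)$ decays exponentially as
$n\to+\infty$. The kernel $F$ is symmetric, and bounded for $n,m\ge0$. For $g=0$ we have $\theta=\varrho=1$ and
$\hat\psi_q(\rho,n)=w(\rho)^n$. In this case $F(n,m)=F(n+m)$, and $\sum_{l\ge0}|F(l)|<\infty$.

\begin{lemma}\label{lemX}
Assume H.\ref{hyp}. For $n,m\ge0$ set $f=\ti F-F$, $\Phi(n,m)=\sum_{j,l}\ti K(n,j)f(j,l)K(m,l)$, and
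\be\label{defX}
X(2n)=\frac{A(n)}{\ti A(n)}\Phi(n,n),\qquad X(2n+1)=a_q(n)\frac{A(n+1)}{\ti A(n)}\Phi(n,n+1).
\ee
Then
\be\label{X}
X(2n)=\prod_{j\ge n}\frac{\ti a(j)^2}{a(j)^2}-1,\qquad X(2n+1)=\sum_{j>n}\big(\ti b(j)-b(j)\big).
\ee
\end{lemma}

\begin{proof}
We use matrices with nonnegative indices. All sums converge absolutely, since the rows of $K$ are
summable and $F$ is bounded. By (\ref{glm}), $J=K(1+F)$ is lower triangular with diagonal $A(n)^{-1}$. Hence
the symmetric matrix $JK^\top$ is lower triangular, and thus diagonal. Its entry $(n+1,n)$ gives
\[
J(n+1,n)=-\frac{K(n,n+1)}{A(n)A(n+1)}.
\]
Since $\Phi=\ti JK^\top-\ti KJ^\top$, we find
\[
\Phi(n,n)=\frac{A(n)}{\ti A(n)}-\frac{\ti A(n)}{A(n)},\quad
\Phi(n,n+1)=\frac{\ti A(n)}{A(n+1)}\Big(\frac{K(n,n+1)}{A(n)}-\frac{\ti K(n,n+1)}{\ti A(n)}\Big).
\]
Now use (\ref{Kdiag}).
\end{proof}

\section{Functions vanishing on an arc}
\label{secFA}

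For a function or distribution $u$ on $\T$ we write $\check u(j)=\int_\T u\,w^j$. A function $\Omega$ on
$[0,\infty)$ is called \emph{admissible} if it is concave and
\[
\Omega(0)=0,\qquad\Omega(x)\ge\sqrt x,\qquad\int_1^\infty\frac{\Omega(x)}{x^2}dx<\infty.
\]
It is then increasing, subadditive, and $o(x)$. Let $\cA_\Omega$ be the Banach algebra of functions $h$ on $\T$
with $\sum_j|\check h(j)|\E^{2\Omega(|j|)}<\infty$. Since $\Omega(x)=o(x)$, its characters are the points of $\T$, so
its elements without zeros are invertible. We use three classical theorems.

\begin{itemize}
\item[(F1)] (Cartwright, Levinson; see \cite[Chapter V]{lev} and \cite[Chapter VII]{koo}.) Suppose $u\in L^1(\T)$ vanishes on an arc
and $\check u(j)=O(\E^{-h(j)})$ as $j\to+\infty$, where $h$ is nondecreasing and $\sum_j h(j)/j^2=\infty$. Then $u=0$.
\item[(F2)] (Ingham \cite{ing}.) If $\Omega$ is admissible, $\cA_\Omega$ contains a nonzero function $\zeta\ge0$ supported in
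any given arc. By convolution with indicator functions we also get cutoff functions $0\le\zeta\le1$ in
$\cA_\Omega$ which equal one on a given compact set and vanish outside a given neighborhood.
\item[(F3)] (Beurling \cite{beu}.) Let $0<s<1$, and let $\Lambda\subset\Z$ satisfy
\[
\liminf_{L\to\infty}\inf_{N\in\Z}\frac{\#(\Lambda\cap[N,N+L))}{L}>1-s.
\]
Then $\sup_\Z|\check u|\le C\sup_\Lambda|\check u|$ for all $u\in L^1(\T)$ which vanish on an arc of length $2\pi s$.
\end{itemize}
The last statement is the sampling theorem for bounded entire functions of exponential type $\pi(1-s)$.

\begin{lemma}\label{lemslow}
Suppose $u\in L^1(\T)$ vanishes on an arc and $u\ne0$. For $N\in\Z$ let
\[
t(N)=\sup_{l\ge N}|\check u(l)|\qquad\text{or}\qquad t(N)=\sum_{l\ge N}|\check u(l)|,
\]
where the sum is assumed finite. Then $t>0$, and there are an admissible $\Omega$ and integers
$N_\nu\to+\infty$ such that
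\be\label{slow}
t(N_\nu+j)\le\E^{\Omega(|j|)/\nu}\,t(N_\nu),\qquad j\in\Z,\ \nu\ge1.
\ee
In particular, $r^{N_\nu}=o(t(N_\nu))$ for every $0<r<1$.
\end{lemma}

\begin{proof}
By (F1), there is no $c>0$ with $t(N)=O(\E^{-cN/\log N})$. Hence $t>0$, and for $h(N)=\log(t(0)/t(N))$ we can
find integers $3\le n_1<n_2<\cdots$ with $h(n_i)\le4^{-i}n_i/\log n_i$. Set
\[
\Omega(x)=\sqrt x+\sum_{i\ge1}2^{-i}\frac{\min(x,n_i)}{\log n_i}.
\]
Since $\int_1^\infty\min(x,n)x^{-2}dx=1+\log n$, this function is admissible. Moreover,
$\Omega(n_i)\ge\sqrt{n_i}+2^ih(n_i)$.

Fix $\nu$. The function $D(N)=\Omega(N)/2\nu-h(N)$ is unbounded from above on $N\ge0$. So there are
arbitrarily large $N_\nu$ with $D(N)\le D(N_\nu)$ for $0\le N\le N_\nu$. For $0\le M\le N_\nu$, subadditivity gives
\[
h(N_\nu)-h(N_\nu-M)\le\frac{\Omega(N_\nu)-\Omega(N_\nu-M)}{2\nu}\le\frac{\Omega(M)}{2\nu}.
\]
This is (\ref{slow}) for $-N_\nu\le j\le0$. For $M>N_\nu$ we have $t(N_\nu-M)\le C(1+M)$, with $C$ depending only on $u$.
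If $N_\nu$ is chosen large enough, this is at most
\[
t(0)\E^{\Omega(M)/2\nu}\le t(N_\nu)\E^{\Omega(N_\nu)/2\nu+\Omega(M)/2\nu}\le t(N_\nu)\E^{\Omega(M)/\nu}.
\]
For $j>0$, (\ref{slow}) holds since $t$ is nonincreasing. The last claim follows from
$t(N_\nu)\ge t(0)\E^{-\Omega(N_\nu)}$ and $\Omega(x)=o(x)$.
\end{proof}

\begin{lemma}\label{lemhol}
Let $\zeta\in\cA_\Omega$ and let $D$ be a complex neighborhood of $\supp\zeta$. There are numbers $\vartheta_i\ge0$ with
$\sum_i\vartheta_i\E^{2\Omega(|i|)}<\infty$ such that, for every bounded holomorphic $h$ on $D$,
\[
\zeta h=\sum_{i\in\Z}h_iw^i,\qquad|h_i|\le\vartheta_i\sup_D|h|.
\]
\end{lemma}

\begin{proof}
Let $\gamma\subset D\setminus\supp\zeta$ be a cycle for which Cauchy's formula holds on $\supp\zeta$. Choose $\zeta_1\ge0$ in
$\cA_\Omega$ vanishing on $\supp\zeta$ and positive on $\gamma\cap\T$. Then
\[
\frac{\zeta(w)}{z-w}=\frac{\zeta(w)\,\ol{(z-w)}}{|z-w|^2+\zeta_1(w)}
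\]
is a continuous function of $z\in\gamma$ with values in $\cA_\Omega$. Let $\vartheta_i$ be the integral of the modulus of
its $i$-th coefficient with respect to $|dz|/2\pi$.
\end{proof}

\section{Constant background}
\label{secCB}

In this section $H_q=H_0$. We merge the coefficients into one sequence,
\[
c(2n)=a(n),\qquad c(2n+1)=b(n+1),
\]
and measure how often two operators agree by
\be
\Lambda=\{l\ge0\mid c(l)=\ti c(l)\},\qquad d(\Lambda)=\liminf_{L\to\infty}\inf_{N\ge0}\frac{\#(\Lambda\cap[N,N+L))}{L}.
\ee
By (\ref{X}),
\be\label{XLam}
X(l)=X(l+2),\qquad l\in\Lambda.
\ee
To linearize this relation, write $\psi_+(w,n)=A(n)w^nM(w,n)$. For a power series $h=\sum_{l\ge0}h_lw^l$ put
$\|h\|=\sum_l|h_l|$ and $\langle f,h\rangle=\sum_lf(l)h_l$. Then (\ref{defX}) becomes
\be\label{XG}
X(l)=\langle f,w^lG_l\rangle,
\ee
where
\[
G_{2n}=A(n)^2\ti M(n)M(n),\qquad G_{2n+1}=A(n+1)^2\ti M(n)M(n+1).
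\]

\begin{lemma}\label{lemlin}
Assume H.\ref{hyp} and let $\phi(l)=f(l)-f(l+2)$. There are numbers $\eps(N)\to0$ such that
\be
\sum_{l\in\Lambda,\,l\ge N}|\phi(l)|\le\eps(N)\sum_{l\ge N}|\phi(l)|,\qquad N\ge0.
\ee
\end{lemma}

\begin{proof}
By (\ref{Ksmall}), $\|M(n)-1\|\to0$, and hence $\|G_l-1\|\to0$. The equation $H\psi_+=\lam\psi_+$ is equivalent to
\be\label{Mrec}
M(n-1)-M(n)=w^2\big(M(n)-M(n+1)\big)+w^2(1-a(n)^2)M(n+1)-wb(n)M(n).
\ee
Iteration gives $\|M(n-1)-M(n)\|\le C\sum_{j\ge n}(|a(j)-1|+|b(j)|)$ for $n\ge1$, which is summable by
(\ref{moment}). Since $A(n+1)-A(n)$ is summable as well,
\[
\eps(N)=2\sum_{l\ge N}\|G_l-G_{l+2}\|
\]
is finite and tends to zero.

Let $G_l-1=\sum_{j\ge0}g_l(j)w^j$. For $l\in\Lambda$, (\ref{XLam}) and (\ref{XG}) give
\[
0=\phi(l)+\sum_{j\ge0}g_l(j)\phi(l+j)+\langle f,w^{l+2}(G_l-G_{l+2})\rangle.
\]
We sum the moduli over $l\in\Lambda$, $l\ge N$. For the second term we use
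\[
\sum_j\sup_{l\ge N}|g_l(j)|\le\sum_j\sum_{l\ge N}|g_l(j)-g_{l+2}(j)|=\frac{\eps(N)}2.
\]
For the third we use $|f(j)|\le\sum_{l\ge N}|\phi(l)|$ for $j\ge N$, which holds since $f(j)\to0$.
\end{proof}

\begin{theorem}\label{thmmix}
Assume H.\ref{hyp} with $H_q=H_0$. Suppose $R=\ti R$ on an arc of $\T$ of length $2\pi s>0$, where
\be
s+d(\Lambda)>1.
\ee
Then $R=\ti R$ on all of $\T_0$. Moreover, $H=\ti H$ provided one of the following holds:

(i). The discrete data of $H$ and $\ti H$ agree in $(2,\infty)$.

(ii). $\Lambda$ contains infinitely many even and infinitely many odd numbers. This is automatic if $d(\Lambda)>\frac12$.
\end{theorem}

\begin{proof}
Let $u=(1-w^2)(\ti R-R)$ and suppose $u\ne0$. By (\ref{F}), $\phi(l)=\check u(l)+O(r^l)$ for $l\ge0$ and some $r<1$. Put
$\Lambda^*=\Lambda\cup\{l<0\}$ and
\[
t(N)=\sum_{l\ge N}|\check u(l)|,\qquad E(N)=\sum_{l\in\Lambda^*,\,l\ge N}|\check u(l)|.
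\]
Lemma~\ref{lemlin} shows
\be\label{Et}
E(N)\le\eps(N)t(N)+Cr^N,\qquad N\ge0.
\ee
Take $\Omega$ and $N_\nu$ from Lemma~\ref{lemslow}. Fix $0<s'<s$ with $s'+d(\Lambda)>1$. By (F2) there is $\zeta\in\cA_\Omega$ with
$\check\zeta(0)=1$, supported so close to $1$ that each convolution $u*(w^{-l}\zeta)$ vanishes on an arc of length $2\pi s'$.
The coefficients of this convolution are $\check u(j)\check\zeta(j-l)$, and the two-sided lower uniform density
of $\Lambda^*$ is at least $d(\Lambda)$. Hence (F3) gives
\[
|\check u(l)|\le C\sum_{j\in\Lambda^*}|\check\zeta(j-l)|\,|\check u(j)|,\qquad l\in\Z.
\]
Summing over $l\ge N_\nu$ we obtain
\[
1\le C\sum_{i\in\Z}|\check\zeta(i)|\frac{E(N_\nu+i)}{t(N_\nu)}.
\]
Since $E\le t$, the fraction is at most $\E^{\Omega(|i|)}$ by (\ref{slow}). For fixed $i$ it tends to zero as
$\nu\to\infty$, by (\ref{Et}) and Lemma~\ref{lemslow}. Dominated convergence yields a contradiction. Thus $R=\ti R$.

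Now suppose $H\ne\ti H$. Then the discrete data differ, and
\be\label{fdisc}
f(l)=\sum_jc_jw_j^l
\ee
is a nonempty finite sum with $c_j\ne0$ and distinct $w_j\in(-1,1)\setminus\{0\}$. The $w_j$ correspond to the
energies at which the discrete data differ, and $w_j>0$ corresponds to an energy above $2$. Let
$r=\max|w_j|$, and let $c_\pm$ be the coefficient of $(\pm r)^l$, possibly zero. By (\ref{XG}),
\[
X(l)-X(l+2)=(1-r^2)r^l\big(c_++(-1)^lc_-+o(1)\big).
\]
So $c_++(-1)^lc_-=0$ for all large $l\in\Lambda$. The set $\Lambda$ is infinite since $d(\Lambda)>0$. In case (i) we have
$c_+=0$, and in case (ii) both parities occur. Either way $c_+=c_-=0$, which is impossible.
\end{proof}

For example, if $H-\ti H$ is supported on the squares, then $d(\Lambda)=1$, and equality of the reflection
coefficients on an arbitrarily short interval forces $H=\ti H$. The most important case is $a=\ti a$.

\begin{theorem}\label{thmschr}
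Let $a=\ti a=1$ and $\sum_n|n|(|b(n)|+|\ti b(n)|)<\infty$. Suppose that $R=\ti R$ for $-\delta<\lam<2$, where $\delta>0$.
Then $b=\ti b$ provided one of the following holds:

(i). The discrete data of $H$ and $\ti H$ agree in $(2,\infty)$.

(ii). There is no $\kappa<1$ such that $b(n)=O(\kappa^n)$ as $n\to+\infty$.
\end{theorem}

\begin{proof}
Here $d(\Lambda)\ge\frac12$, and the interval $(-\delta,2]$ corresponds to an arc with $s>\frac12$. So Theorem~\ref{thmmix}
gives $R=\ti R$ and settles (i).

Suppose $b\ne\ti b$, and use the notation following (\ref{fdisc}). We show that $b$ decays exponentially.
By (\ref{X}) and (\ref{XG}),
\[
\sum_jc_jw_j^{2n}\ti M(w_j,n)M(w_j,n)=X(2n)=0.
\]
Hence $c_-=-c_+\ne0$ and, for some $r^2\le\kappa<1$,
\be\label{MM}
\ti M(r,n)M(r,n)-\ti M(-r,n)M(-r,n)=O(\kappa^n).
\ee
Also $X(2n+1)=O(r^{2n})$, so that $\ti b(n)-b(n)=O(r^{2n})$. Summing (\ref{Mrec}) gives the Volterra equation
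\[
M(w,n)=1-w\sum_{j>n}\frac{1-w^{2(j-n)}}{1-w^2}\,b(j)M(w,j),
\]
whose kernel is bounded by $C|b(j)|$ for $w=\pm r$. Comparing it with the equation for $\ti M$ shows
$\ti M(\pm r,n)-M(\pm r,n)=O(r^{2n})$. As $M(\pm r,n)\to1$, (\ref{MM}) now implies $M(r,n)-M(-r,n)=O(\kappa^n)$.
Finally, (\ref{Mrec}) can be written as
\[
b(n)M(w,n)=w\big(M(w,n)-M(w,n+1)\big)+w^{-1}\big(M(w,n)-M(w,n-1)\big).
\]
Adding the equations for $w=r$ and $w=-r$ gives $b(n)=O(\kappa^n)$.
\end{proof}

We turn to sharpness. Let $\ell^1_1$ be the space of real sequences with $\sum_j(1+|j|)|h_j|<\infty$, and let $\cW$ be
the real Banach algebra of the corresponding series $\sum_jh_jw^j$. For a compact set $B=\ol B\subset\T$, invariant under complex conjugation, let
$\cW(B)$ be the quotient of $\cW$ by the ideal of functions vanishing on $B$. We use Lyusternik's theorem
\cite[Section 0.2]{it}: if $\Psi$ is a $C^1$ map between Banach spaces, $\Psi(0)=0$, and $\Psi'(0)$ is onto, then for
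every $y$ in the kernel of $\Psi'(0)$ there are zeros of $\Psi$ of the form $\tau y+o(\tau)$, $\tau\to0$.

\begin{theorem}\label{thmsharp}
Let $m\ge2$ and $0<s<1/m$. There is an operator $H\ne H_0$ satisfying (\ref{moment}) such that

(i). $c(l)$ has its free value unless $l\equiv1\pmod m$,

(ii). $H$ has no eigenvalues in $(2,\infty)$, and $R=0$ on the arc $\Gamma=\{|k|\le\pi s\}$.

\noindent
In particular, the condition $s+d(\Lambda)>1$ is sharp for $d(\Lambda)=1-1/m$, and (taking $m=2$)
Theorem~\ref{thmschr}~(i) fails if $(-\delta,2)$ is replaced by $(\delta,2)$.
\end{theorem}

\begin{proof}
We use the standard factorization of $2-H$. Let $x(l)=1+e_l$, with $e$ small in $\ell^1_1$, and set
\[
a(n)^2=x(2n)x(2n+1),\qquad b(n)=2-x(2n-1)-x(2n).
\]
Then (\ref{moment}) holds, and $H\le2$ because
\[
\langle u,(2-H)u\rangle=\sum_n\big|\sqrt{x(2n)}\,u(n)-\sqrt{x(2n+1)}\,u(n+1)\big|^2.
\]
Let $\eta^2=-w$. If $U$ solves
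\[
U(l+1)+x(l-1)U(l-1)=(\eta+\eta^{-1})U(l),
\]
then $(-1)^nU(2n)\prod_{j<n}a(j)^{-1}$ solves $H\psi=\lam\psi$. Define $\alpha_j,\beta_j$ by $U(l)=\alpha_j\eta^{-l}+\beta_j\eta^l$
for $l=j,j+1$. The recursion becomes
\be\label{prod}
\binom{\alpha_{j+1}}{\beta_{j+1}}=\left(1+\frac{e_j}{1+w}\begin{pmatrix}w&w(-w)^j\\(-w)^{-j}&1\end{pmatrix}\right)\binom{\alpha_j}{\beta_j}.
\ee
If $(\alpha,\beta)=(1,0)$ at $-\infty$, then $R=\beta_\infty/\alpha_\infty$. Multiply $(1+w)^{-1}$ by an even smooth cutoff function which equals one
for $|k|\le\pi/m$ and vanishes near $-1$. Then the $j$-th factor in (\ref{prod}) differs from the identity by
$O((1+|j|)|e_j|)$ in $\cW$. So $e\mapsto\beta_\infty$ is an analytic map from $\ell^1_1$ to $\cW(\Gamma)$, with derivative
$(1+w)^{-1}\sum_je_j(-w)^{-j}$ at zero.

The coefficient $c(l)$ has its free value if and only if $x(l+1)=1/x(l)$ for even $l$, or
$x(l+1)=2-x(l)$ for odd $l$. Thus (i) leaves one free parameter in each block $2+mi\le j\le1+m(i+1)$.
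We set $e_{2+mi}=(-1)^{mi}y_i$ with $y\in\ell^1_1$ small. Then $e$ depends analytically on $y$, and
$e_j=(-1)^jy_i+O(y_i^2)$ on the $i$-th block. The map $\Psi:y\mapsto\beta_\infty\in\cW(\Gamma)$ has the derivative
\[
\Psi'(0)y=h_0(w)\sum_iy_iw^{-mi},\qquad h_0(w)=\frac{w^{-2}(1+w^{-1}+\dots+w^{1-m})}{1+w},
\]
and $h_0\ne0$ for $|k|\le\pi/m$. Let $\zeta$ be an even smooth cutoff function, equal to one on $\Gamma$ and supported in $|k|<\pi/m$.
For $h\in\cW$, the sum of $(\zeta h/h_0)(zw)$ over the $m$-th roots of unity $z$ is a series in $w^m$ which belongs to $\cW$
and equals $h/h_0$ on $\Gamma$. Hence $\Psi'(0)$ is onto. Its kernel contains some $y\ne0$, since $\{w^m\mid w\in\Gamma\}$ is a proper arc.

By Lyusternik's theorem, $\Psi$ has zeros $\tau y+o(\tau)$. At $l=1+m(i+1)$ the coefficient $c(l)$ then differs from its free value by a
nonzero multiple of $\tau(y_i-y_{i+1})$, up to $o(\tau)$. Since $y$ is not constant, $H\ne H_0$ for small $\tau\ne0$.
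\end{proof}

\section{Squared Baker-Akhiezer functions}
\label{secSB}

We return to a general background $H_q$. Now $\psi_q(w,n)^2$ contains infinitely many frequencies, and
(F3) has to be replaced. For $\delta>0$ let $\T_\delta$ be the set of points of $\T$ at distance at least $\delta$ from
$\T\setminus\T_0$. For an integer $p\ge1$ set
\be\label{defB}
B_p^\pm(\delta)=\{\E^{\I k}\in\T_\delta\mid|k|<\pi,\ \pm\sin(2p|k|)\ge\delta\}.
\ee
These sets are invariant under complex conjugation, so they are sets of energies. Their density of states is at
least $\frac12-C_g\delta$, with $C_g$ depending only on $g$.

Fix $\delta>0$ so small that $2C_g\delta<\frac12$, and fix a neighborhood $D$ of $\T_{\delta/4}$ as in (B3). We call $p\ge1$ an
\emph{$\eta$-period} if
\[
|a_q(n+p)-a_q(n)|+\sup_D|\theta(.,n+p)-\theta(.,n)|\le\eta,\qquad n\in\Z.
\]
By (B3), $\eta$-periods exist for every $\eta>0$.

For a solution $\psi$ of the background equation put
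\[
z_n(\psi)=a_q(n)\psi(n)\psi(n+1)-a_q(n-1)\psi(n-1)\psi(n).
\]
For $u$ supported in $\T_{\delta/2}$ define
\be
Yu(n)=\int_\T u(w)\psi_q(w,n)^2,\qquad Zu(n)=\int_\T u(w)z_n(\psi_q(w)).
\ee
Let $L$ denote either $Y$ or $Z$, and let $\Omega$ be admissible. We insert a cutoff function from $\cA_\Omega$ which equals
one on $\T_{\delta/2}$ and is supported in $\T_{\delta/4}$. Then Lemma~\ref{lemhol} gives
\be\label{Lrep}
Lu(n)=\sum_i\Theta_i(n)\check u(2n+i),\qquad|\Theta_i(n)|\le\vartheta_i,\qquad\sum_i\vartheta_i\E^{2\Omega(|i|)}<\infty.
\ee
In the same way, after enlarging $\vartheta_i$ by a constant factor,
\be\label{prodrep}
\Big|\int_\T u\,\psi_q(n)\psi_q(m)\Big|\le\sum_i\vartheta_i|\check u(n+m+i)|,
\ee
and $|\Theta_i(n+p)-\Theta_i(n)|\le\eta\vartheta_i$ for every $\eta$-period $p$. In particular, $L$ is bounded from
$L^2(\T_{\delta/2})$ to $\ell^2(\Z)$. Formula (\ref{Lrep}) also applies to distributions. In this section $\|.\|$ is the norm of $L^2$ or $\ell^2$.

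\begin{lemma}\label{lemhalf}
There is $c>0$ such that $\|Lu\|\ge c\|u\|$ for every smooth $u$ whose support lies in $\T_{\delta/2}$ and in one of the two half
circles $\pm\im(w)>0$.
\end{lemma}

\begin{proof}
Let $\psi,\varphi$ solve the background equation with energies $\lam,\lam'$, and let
$W_n=a_q(n)(\psi(n)\varphi(n+1)-\psi(n+1)\varphi(n))$. Direct computation gives
\begin{align*}
W_n-W_{n-1}&=(\lam'-\lam)\psi(n)\varphi(n),\\
\psi(n)\varphi(n)(W_n+W_{n-1})&=\psi(n)^2z_n(\varphi)-\varphi(n)^2z_n(\psi).
\end{align*}
Hence
\[
\sum_{n=-N+1}^N\big(\psi(n)^2z_n(\varphi)-\varphi(n)^2z_n(\psi)\big)=\frac{W_N^2-W_{-N}^2}{\lam'-\lam}.
\]
We take $\psi=\psi_q(\E^{\I k})$ and $\varphi=\ol{\psi_q(\E^{\I k'})}$, multiply by $u(\E^{\I k})\ol{u(\E^{\I k'})}$, and integrate in both variables.
As $N\to\infty$, the left side tends to $2\I\,\im\sum_nYu(n)\ol{Zu(n)}$.

On the right, $W_n^2=\E^{2\I n(k-k')}h_n(k,k')$. Here $h_n$ and its derivatives are bounded uniformly in $n$, and
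$h_n(k,k)=W_q(\E^{\I k})^2$. On a half circle, $\lam'=\lam$ only for $k'=k$. So by (B1),
\[
\frac{h_n(k,k')}{\lam'-\lam}=\frac{W_q(\E^{\I k})^2}{\dot\lam(k)(k'-k)}+r_n(k,k'),
\]
where $r_n$ is bounded in $C^1$ uniformly in $n$. The contribution of $r_{\pm N}$ tends to zero by integration by parts. The
remaining terms combine to the Dirichlet kernel $2\I\sin(2N(k-k'))/(k'-k)$. We obtain
\be\label{sympl}
2\,\im\sum_nYu(n)\ol{Zu(n)}=-\int_\T|u|^2\,\frac{W_q^2}{\dot\lam}.
\ee
The weight $W_q^2/\dot\lam$ is real, has constant sign on each half circle, and is bounded away from zero on $\T_{\delta/2}$.
Thus $\|Yu\|\,\|Zu\|\ge c'\|u\|^2$. Since $Y$ and $Z$ are bounded, the claim follows.
\end{proof}

A half circle is not a set of energies. The next lemma uses almost periodicity to rearrange it into one.

\begin{lemma}\label{lemsamp}
There are $\eta,c>0$ such that, for every $\eta$-period $p$ and either sign, $\|Lu\|\ge c\|u\|$ for all smooth $u$
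supported in $B_p^\pm(\delta/2)$.
\end{lemma}

\begin{proof}
Write $u=u_1+u_2$, where $\im(w^{2p})\ge\delta/2$ on $\supp u_1$ and $\im(w^{2p})\le-\delta/2$ on $\supp u_2$. By (\ref{defB}),
$u_1$ and $u_2$ are smooth, and each is supported in one half circle.

Given $\eps>0$, choose a trigonometric polynomial $0\le P\le1$ on $\T$ with $P(z)\ge1-\eps$ for $\im(z)\ge\delta/2$ and $P(z)\le\eps$ for
$\im(z)\le-\delta/2$. It does not depend on $p$, and
\[
\|P(w^{2p})u-u_1\|\le\eps\|u\|.
\]
Let $S$ be the shift by $p$ on $\ell^2(\Z)$, $(Sv)(n)=v(n+p)$. By (\ref{Lrep}), with $\Omega(x)=\sqrt x$, we have
$\|SLu-L(w^{2p}u)\|\le C\eta\|u\|$. Iterating this in both directions gives
\[
\|P(S)Lu-L(P(w^{2p})u)\|\le C_P\eta\|u\|.
\]
As $\|P(S)\|\le1$, we get $\|Lu_1\|\le\|Lu\|+(C\eps+C_P\eta)\|u\|$. Moreover, $\|Lu_2\|\le\|Lu\|+\|Lu_1\|$. By Lemma~\ref{lemhalf},
\[
c\|u\|\le\|Lu_1\|+\|Lu_2\|\le3\|Lu\|+2(C\eps+C_P\eta)\|u\|.
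\]
Now choose first $\eps$ and then $\eta$ small.
\end{proof}

From now on $p$ is a fixed $\eta$-period, with $\eta$ as in Lemma~\ref{lemsamp}. We need a localized form of this lemma.

\begin{lemma}\label{lemloc}
Let $\Omega$ be admissible. Let $\sigma_\nu$ be weights on $\Z$ with $1\le\sigma_\nu(j)\le C\E^{\Omega(|j|)}$ and $\sigma_\nu(j)\to1$ as
$\nu\to\infty$ for each $j$. Then there is $\kappa\ge0$ with $\sum_j\kappa(j)\E^{2\Omega(|j|)}<\infty$ such that, for all large $\nu$,
\be\label{loc}
|\check\xi(l)|\le\sum_n\kappa(2n-l)|L\xi(n)|+\frac12\sup_j\frac{|\check\xi(l+j)|}{\sigma_\nu(j)}
\ee
for all $l\in\Z$ and all distributions $\xi$ supported in $B_p^\pm(\delta)$.
\end{lemma}

\begin{proof}
For small $\eps>0$, (F2) provides $\chi\in\cA_\Omega$, supported in $|k|\le\eps$, with $0\le\chi\le C/\eps$ and $\check\chi(0)=1$. Put
$\omega=\check\chi$. Then
\[
\|\omega-\omega(.-i)\|=\|(1-w^{-i})\chi\|\le C|i|\sqrt\eps.
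\]
If $\eps$ is small, the smooth function $u=\xi*(w^{-l}\chi)$ is supported in $B_p^\pm(\delta/2)$. Since
$\check u(j)=\check\xi(j)\omega(j-l)$, Lemma~\ref{lemsamp} gives $|\check\xi(l)|\le\|u\|\le c^{-1}\|Lu\|$. By (\ref{Lrep}),
\[
Lu(n)-\omega(2n-l)L\xi(n)=\sum_i\Theta_i(n)\big(\omega(2n+i-l)-\omega(2n-l)\big)\check\xi(2n+i).
\]
The $\ell^2$ norm of the right side is at most
\[
\sum_i\vartheta_i\,\big\|(\omega-\omega(.-i))\sigma_\nu\big\|\ \sup_j\frac{|\check\xi(l+j)|}{\sigma_\nu(j)}.
\]
By dominated convergence, the sum over $i$ tends to $\sum_i\vartheta_i\|\omega-\omega(.-i)\|\le C\sqrt\eps$ as $\nu\to\infty$. Fix $\eps$
so small that this is less than $c/2$, and take $\kappa=|\omega|/c$.
\end{proof}

\section{Quasi-periodic background}
\label{secQP}

We can now prove our result for general backgrounds. Let $\delta$ and $p$ be as in the previous section.

\begin{theorem}\label{thmqp}
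Assume H.\ref{hyp}, and suppose that either $a(n)=\ti a(n)$ for all large $n$, or $b(n)=\ti b(n)$ for all large $n$.
If $R=\ti R$ outside $B_p^-(\delta)$, or outside $B_p^+(\delta)$, then $R=\ti R$ on all of $\T_0$. If in addition the discrete
data agree, then $H=\ti H$.

In particular, for every $H_q$ and every $\eps>0$ there is a finite union of intervals, with density of states less than
$\frac12+\eps$, such that the reflection coefficient on this set and the discrete data determine every perturbation
with $a=a_q$ which satisfies (\ref{moment}).
\end{theorem}

\begin{proof}
Let $L=Y$ in the first case and $L=Z$ in the second. The function $u=\varrho(\ti R-R)$ is bounded, supported in
$B_p^\pm(\delta)$, and vanishes on an arc. Suppose $u\ne0$, and apply Lemma~\ref{lemslow} with
$t(N)=\sup_{l\ge N}|\check u(l)|$. Put $t_\nu=t(N_\nu)$. Since $\check u(l)\to0$, there is $l_\nu\ge N_\nu$ with
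$|\check u(l_\nu)|=t_\nu$. As $t$ is nonincreasing, (\ref{slow}) gives
\be\label{peak}
t(l_\nu+j)\le\E^{\Omega(|j|)/\nu}\,t_\nu,\qquad j\in\Z.
\ee
We use (\ref{Lrep}) and (\ref{prodrep}) with this $\Omega$. First of all,
\be\label{dom}
|Lu(n)|\le C\E^{\Omega(|2n-l_\nu|)}t_\nu,\qquad n\in\Z.
\ee

Next let $n=n_\nu$ be such that $2n-l_\nu$ stays bounded. By (\ref{F}), for some $r<1$,
\[
f(j,m)=\int_\T u\,\psi_q(j)\psi_q(m)+O(r^{j+m}),\qquad j,m\ge0.
\]
For $j,m\ge n-1$, the integral is $O(t_\nu)$ by (\ref{prodrep}) and (\ref{peak}), and the error is $o(t_\nu)$ by
Lemma~\ref{lemslow}. Both bounds are uniform in $j$ and $m$. Hence (\ref{Ksmall}) and (\ref{defX}) show
\[
X(2n)=Yu(n)+o(t_\nu),\qquad X(2n+1)-X(2n-1)=Zu(n)+o(t_\nu).
\]
By (\ref{X}), the first left side vanishes for large $\nu$ in the first case, and the second one in the second case. So
$Lu(n)=o(t_\nu)$.

Together with (\ref{dom}) and dominated convergence, this gives
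\[
\sum_n\kappa(2n-l_\nu)|Lu(n)|=o(t_\nu),
\]
where $\kappa$ comes from Lemma~\ref{lemloc} with $\sigma_\nu(j)=\E^{\Omega(|j|)/\nu}$. Now (\ref{loc}) at $l=l_\nu$ and (\ref{peak}) yield
$t_\nu\le o(t_\nu)+\frac12t_\nu$, a contradiction. Hence $R=\ti R$. The remaining claims follow from
\cite[Theorem~7.5]{emt} and the bound on the density of states after (\ref{defB}).
\end{proof}

Apart from neighborhoods of the band edges, the set on which $R$ is needed is $\{\sin(2p|k|)>-\delta\}$. As for the
constant background, the sign of $\delta$ cannot be reversed.

\begin{theorem}\label{thmqpsharp}
For either sign, there is a perturbation with $a=a_q$, satisfying (\ref{moment}), whose reflection coefficient vanishes on
$B_p^\pm(2\delta)$ but not identically.
\end{theorem}

\begin{proof}
Let $V=b-b_q\in\ell^1_1$ and $B=B_p^\pm(\delta)$. For a solution $\psi$ of $H\psi=\lam\psi$, write
$\psi(j)=\alpha_n\ol{\psi_q(j)}+\beta_n\psi_q(j)$ for $j=n-1,n$. Then
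\[
\binom{\alpha_{n+1}}{\beta_{n+1}}=\left(1+\frac{V(n)}{W_q}\begin{pmatrix}-|\psi_q(n)|^2&-\psi_q(n)^2\\
\ol{\psi_q(n)}^2&|\psi_q(n)|^2\end{pmatrix}\right)\binom{\alpha_n}{\beta_n}.
\]
With $(\alpha,\beta)=(1,0)$ at $-\infty$ we again have $R=\beta_\infty/\alpha_\infty$. After multiplication by an even smooth cutoff function, the matrix entries
and $W_q^{\pm1}$ belong to $\cW$, the former with norm $O(1+|n|)$. So $\Psi:V\mapsto W_q\beta_\infty$ is an analytic map from $\ell^1_1$ to $\cW(B)$, and
\[
\Psi'(0)V=\sum_nV(n)\psi_q(\ol w,n)^2.
\]

An element of the dual of $\cW(B)$ is a distribution $\xi$ supported in $B$, with norm
$\sup_j|\check\xi(j)|/(1+|j|)$. Up to the reflection $w\mapsto\ol w$, the adjoint of $\Psi'(0)$ is $\xi\mapsto Y\xi$. Apply
Lemma~\ref{lemloc} with $\Omega(x)=\sqrt x$ and $\sigma_\nu(j)=1+|j|/\nu$, for one large $\nu$. Since
$\sigma_\nu(l+j)\le\sigma_\nu(l)\sigma_\nu(j)$, dividing (\ref{loc}) by $\sigma_\nu(l)$ gives
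\[
\sup_l\frac{|\check\xi(l)|}{\sigma_\nu(l)}\le C\sup_n\frac{|Y\xi(n)|}{1+|n|}+\frac12\sup_l\frac{|\check\xi(l)|}{\sigma_\nu(l)}.
\]
Thus the adjoint is bounded from below, and $\Psi'(0)$ is onto $\cW(B)$.

The set $B'=B_p^\pm(2\delta)$ is a nonempty compact subset of the interior of $B$. So there is $V_0$ such that $\Psi'(0)V_0$ vanishes on $B'$
but not on $B$. Lyusternik's theorem, applied to $\Psi$ followed by restriction to $B'$, gives potentials
$V=\tau V_0+o(\tau)$ with $R=0$ on $B'$. For small $\tau\ne0$, $R$ does not vanish identically on $B$.
\end{proof}

\begin{remark}
(i). We do not decide the borderline case $\delta=0$ of Theorem~\ref{thmschr}.\\
(ii). Theorems~\ref{thmsharp} and~\ref{thmqpsharp} show that the threshold is sharp within the families of sets considered here.
We do not claim that every set with density of states below $\frac12$ fails to determine the potential.\\
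(iii). The uniqueness proofs are indirect and give no procedure for computing the missing part of $R$.
\end{remark}

\end{document}
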